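# A short proof of the classification of contravariant Minkowski valuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schuster and Wannerer proved that for $n\ge3$ every continuous $\mathrm{GL}(n)$ contravariant Minkowski valuation on the convex bodies of $\mathbb R^n$ has the form $K\mapsto c_1\Pi K+c_2\Pi(\operatorname{conv}(\{0\}\cup K))$, where $\Pi$ is the projection body operator and $c_1,c_2\ge0$. We prove this from two short elementary lemmas, assuming only $\mathrm{SL}(n)$ contravariance. No earlier classification of valuations is used. Ludwig's characterization of the projection body, on which the original proof rests, follows as a corollary.

## 1. Introduction

Throughout, $n\ge3$, and $\mathcal K^n$ is the space of nonempty compact convex subsets of $\mathbb R^n$ with the Hausdorff metric. We write $h(K,x)=\max_{y\in K}x\cdot y$ for the support function, $V$ for volume, and $[A_1,\dots,A_m]$ for the convex hull of the sets or points $A_1,\dots,A_m$.

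A map $\mu$ on $\mathcal K^n$ is a *valuation* if
$$\mu(K\cup L)+\mu(K\cap L)=\mu(K)+\mu(L)\qquad\text{whenever }K,L,K\cup L\in\mathcal K^n .$$
A *Minkowski valuation* is a valuation $\Phi:\mathcal K^n\to\mathcal K^n$ with respect to Minkowski addition. It is $\mathrm{GL}(n)$ *contravariant* if there is $q\in\mathbb R$ with $\Phi(\phi K)=|\det\phi|^q\phi^{-\mathrm T}\Phi K$ for all $K$ and all $\phi\in\mathrm{GL}(n)$. It is $\mathrm{SL}(n)$ *contravariant* if this holds for $\phi\in\mathrm{SL}(n)$.

The projection body $\Pi K$ and the body $\Pi_oK$ are defined by
$$h(\Pi K,x)=|x|\operatorname{vol}_{n-1}(K|x^\perp)\quad(x\neq0),\qquad \Pi_oK=\Pi[0,K].$$

**Theorem.** *For a map $\Phi:\mathcal K^n\to\mathcal K^n$, $n\ge3$, the following are equivalent.*

1. *$\Phi$ is a continuous $\mathrm{GL}(n)$ contravariant Minkowski valuation.*
2. *$\Phi$ is a continuous $\mathrm{SL}(n)$ contravariant Minkowski valuation.*
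3. *There are $c_1,c_2\ge0$ such that $\Phi K=c_1\Pi K+c_2\Pi_oK$ for all $K\in\mathcal K^n$.*

### Previous results

Ludwig characterized $\Pi$ among translation invariant valuations [3], and then among homogeneous valuations on bodies containing the origin [4]. Haberl [1] removed homogeneity from the second result.

The equivalence of (1) and (3) is the main theorem of Schuster and Wannerer [8, Theorem 2]. They also prove that (2) implies (3) when $\Phi$ is homogeneous [8, Theorem 7]. Their proof takes the theorem of [4] as an input. It then analyses lower-dimensional bodies, excludes all degrees of homogeneity other than $n-1$, and applies the inclusion–exclusion principle several times. The last step uses a result on generalized zonoids.

Li [2, Theorem 1.3] classified all continuous $\mathrm{SL}(n)$ contravariant valuations $\mathcal K^n\to C(\mathbb R^n)$. Apart from the signs of the constants, this contains the implication from (2) to (3). Tang, Li and Leng [9] proved a version for polytopes with no regularity assumption.

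The proofs in [2, 9], like that of Parapatits [5] for $L_p$ addition, fix a standard simplex and compute the valuation on it in every direction $x$. This takes the following steps (see [9, Section 4]):

- an analysis of the stabilizers of lower-dimensional simplices;
- separate functional equations in dimensions $n-1$ and $n$;
- an induction on the number of nonzero coordinates of $x$;
- a second pass for simplices not containing the origin;
- an extension from simplices to polytopes.

### What is new

The contribution of this paper is the proof. We fix the direction $x$ and choose the simplices to suit it. Consider the bodies
$$[I,v_1,\dots,v_{n-1}],$$
where the $v_i$ are arbitrary points and $I$ is a segment on the line $\mathbb Rx$, a point of that line, or the empty set.

Lemma 1 shows, by a single use of Cauchy's functional equation, that on these bodies $h(\Phi\,\cdot\,,x)$ is a constant times $|\det(v_1,\dots,v_{n-1},x)|$. The constant depends only on whether $I$ is empty, which explains the two parameters in the theorem. Lemma 2 shows, with no invariance assumption, that these bodies determine a continuous valuation.

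The two lemmas replace all the steps listed above. They treat bodies with and without the origin together, and they need neither homogeneity of $\Phi$ nor the inclusion–exclusion theorem. Continuity is used essentially, so we do not recover the results of [1, 2, 4, 9] on discontinuous valuations.

Several ingredients are borrowed. Cutting a simplex through a point of an edge is Ludwig's technique [4]. Using Cauchy's equation to avoid homogeneity goes back to [1, 5]. Flattening a body in the direction $x$ is used in [8]. The decomposition by visible facets is standard and appears in [5, 8].

## 2. Two standard facts

We include the proofs for completeness.

**(A)** *Let $C$ be a compact convex set, possibly empty. If $\mu$ is a continuous valuation, then so is $K\mapsto\mu([C,K])$.*

Continuity is clear, and we may assume $C\neq\emptyset$. Let $K\cup L$ be convex. Every segment from $K$ to $L$ meets $K\cap L$, so
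$$h(K\cap L,\cdot)=\min\{h(K,\cdot),h(L,\cdot)\}.\tag{2.1}$$
For convex $M$, the set $[C,M]$ is the union of the segments from $C$ to $M$. Hence $[C,K]\cup[C,L]=[C,K\cup L]$. Now apply (2.1) to both pairs of bodies and use $h([C,M],\cdot)=\max\{h(C,\cdot),h(M,\cdot)\}$. This gives $[C,K]\cap[C,L]=[C,K\cap L]$, and (A) follows.

A *dissection* of a $d$-dimensional polytope expresses it as a finite union of $d$-dimensional polytopes with disjoint relative interiors.

**(B)** *Let $\mu$ be a real valuation that vanishes on polytopes of dimension less than $d$, where $d\geq1$. If a $d$-dimensional polytope $P$ is dissected into $P_1,\dots,P_m$, then $\mu(P)=\sum_i\mu(P_i)$.*

For a single cut by a hyperplane of $\operatorname{aff}P$, this is the valuation property. In general, cut successively by all the facet hyperplanes of all the $P_i$. Both sides become the sum of $\mu$ over the same cells.

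## 3. The two lemmas

Call a continuous function $Z:\mathcal K^n\times\mathbb R^n\to\mathbb R$ *admissible* if it is a valuation in its first argument and
$$Z(\phi K,\phi x)=Z(K,x),\qquad Z(K,tx)=tZ(K,x)\qquad(\phi\in\mathrm{SL}(n),\ t\ge0).$$
Admissible functions form a vector space. A map $\Phi$ satisfies condition (2) of the theorem exactly when $Z(K,x)=h(\Phi K,x)$ is admissible. With $e_1,\dots,e_n$ the standard basis, put
$$a(Z)=Z([e_1,\dots,e_{n-1}],e_n),\qquad b(Z)=Z([0,e_1,\dots,e_{n-1}],e_n).$$

An *interval* of a line will mean a compact convex subset of it: a segment, a point, or the empty set.

**Lemma 1.** *Let $Z$ be admissible. For all $v_1,\dots,v_{n-1},x\in\mathbb R^n$ and every interval $I\subseteq\mathbb Rx$,*
$$Z([I,v_1,\dots,v_{n-1}],x)=|\det(v_1,\dots,v_{n-1},x)|\cdot\begin{cases}a(Z)&\text{if }I=\emptyset,\\ b(Z)&\text{if }I\ne\emptyset.\end{cases}$$

*Proof.* Fix an interval $J\subset\mathbb R$ and define
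$$G(v_1,\dots,v_{n-1},x)=Z([Jx,v_1,\dots,v_{n-1}],x),\qquad f(t)=G(te_1,e_2,\dots,e_n)\quad(t\ge0).$$
The function $G$ is continuous and $\mathrm{SL}(n)$ invariant. It is also symmetric in $v_1$ and $v_2$; here we use $n\ge3$. Two bases with the same determinant differ by an element of $\mathrm{SL}(n)$, and exchanging $v_1$ and $v_2$ changes the sign of the determinant. Therefore
$$G(v_1,\dots,v_{n-1},x)=f\big(|\det(v_1,\dots,v_{n-1},x)|\big)\tag{3.1}$$
for all bases, and by continuity for all $n$-tuples. Taking $x=0$ gives $f(0)=0$.

Let $w_t=e_1+te_2$ and $C=[Je_n,e_3,\dots,e_{n-1}]$, where the list $e_3,\dots,e_{n-1}$ is empty if $n=3$. By (3.1),
$$Z([C,w_\alpha,w_\beta],e_n)=f(\beta-\alpha)\qquad(\alpha\le\beta).$$
Cut the segment $[w_0,w_{s+t}]$ at $w_s$. By (A),
$$f(s+t)+f(0)=f(s)+f(t)\qquad(s,t\ge0).$$
Since $f$ is continuous and $f(0)=0$, we get $f(t)=c_Jt$ for a constant $c_J$.

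To find $c_J$, put $v_i=e_i$ and $x=\varepsilon e_n$ in (3.1), and divide by $\varepsilon>0$:
$$c_J=Z([\varepsilon Je_n,e_1,\dots,e_{n-1}],e_n).$$
If $J=\emptyset$, the right side is $a(Z)$. Otherwise it tends to $b(Z)$ as $\varepsilon\to0$. Since every interval $I\subseteq\mathbb Rx$ has the form $Jx$, the lemma follows. ∎

**Lemma 2.** *Let $\ell\subset\mathbb R^n$ be a line and $\mu:\mathcal K^n\to\mathbb R$ a continuous valuation. If $\mu([I,v_1,\dots,v_{n-1}])=0$ for all intervals $I\subset\ell$ and all $v_1,\dots,v_{n-1}\in\mathbb R^n$, then $\mu=0$.*

*Proof.* By (A), each $\mu_I(K)=\mu([I,K])$ is a continuous valuation. We show by induction on $d$ that *all* the $\mu_I$ vanish on all polytopes $P$ of dimension $d$. The points $v_i$ may coincide, so the hypothesis covers every simplex of dimension at most $n-2$. In particular it covers $d=0$.

Let $d\ge1$. By the induction hypothesis and (B), each $\mu_I$ is additive under dissections of $d$-dimensional polytopes. If $d\le n-2$, triangulate $P$ to get $\mu_I(P)=0$.

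Let $d\ge n-1$. We may assume that $\operatorname{aff}P$ contains a point $p\in\ell$. Indeed, this fails only when $\operatorname{aff}P$ is a hyperplane parallel to $\ell$, and that case follows by rotating $P$ slightly and using continuity. Since $[I,p]$ is again an interval of $\ell$, the induction hypothesis gives
$$\mu_I([p,F])=\mu_{[I,p]}(F)=0\qquad\text{for every facet }F\text{ of }P.\tag{3.2}$$

Consider the facets $F$ with $p\notin\operatorname{aff}F$. Call $F$ a *front* facet if $\operatorname{aff}F$ separates $p$ from $P$ within $\operatorname{aff}P$, and a *back* facet otherwise. Following each ray from $p$ to where it leaves $P$, or to where it enters $P$, gives two dissections of $[p,P]$:

- into the pyramids $[p,F]$ over the back facets;
- into $P$ and the pyramids $[p,F]$ over the front facets.

By (3.2), the first gives $\mu_I([p,P])=0$ and the second gives $\mu_I([p,P])=\mu_I(P)$. This completes the induction.

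Thus $\mu=\mu_\emptyset$ vanishes on all polytopes, and by continuity on $\mathcal K^n$. ∎

## 4. Proof of the theorem

**(3) implies (1).** This is classical. Fubini's theorem gives
$$h(\Pi K,x)=V(K+[0,x])-V(K).$$
The right side is continuous in $(K,x)$. It is multiplied by $|\det\phi|$ when $(K,x)$ is replaced by $(\phi K,\phi x)$. It is a valuation in $K$, because adding $[0,x]$ preserves convex unions and, by (2.1), the corresponding intersections. So $\Pi$ satisfies (1) with $q=1$. By (A) so does $\Pi_o$, and hence so does $c_1\Pi+c_2\Pi_o$.

**(1) implies (2).** This is immediate.

**(2) implies (3).** Let $Z$, $Z_1$, $Z_2$ be the admissible functions belonging to $\Phi$, $\Pi$, $\Pi_o$. From the definitions,
$$a(Z_1)=0,\qquad b(Z_1)=a(Z_2)=b(Z_2)=\frac1{(n-1)!}.$$
Put $c_1=(n-1)!\,\big(b(Z)-a(Z)\big)$ and $c_2=(n-1)!\,a(Z)$. Then $W=Z-c_1Z_1-c_2Z_2$ is admissible, and $a(W)=b(W)=0$. For $x\ne0$, Lemma 1 says that $W(\cdot,x)$ satisfies the hypothesis of Lemma 2 with $\ell=\mathbb Rx$. Hence $W=0$, that is,
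$$h(\Phi K,x)=c_1h(\Pi K,x)+c_2h(\Pi_oK,x)\qquad\text{for all }K\text{ and }x.\tag{4.1}$$

It remains to check the signs. By (4.1), $h(\Phi K,\cdot)$ is even, and an even support function is nonnegative. So $a(Z)\ge0$, which means $c_2\ge0$.

For $c_1$ we use Cauchy's projection formula (see [7]). If $P$ is an $n$-dimensional polytope whose facets $F$ have unit normals $u_F$, then
$$h(\Pi P,x)=\tfrac12\sum_F\operatorname{vol}_{n-1}(F)\,|u_F\cdot x|.\tag{4.2}$$
The simplex $K=[e_1,\dots,e_n,2e_1]$ has a facet orthogonal to $u=(1,\dots,1)$. The facets of $[0,K]=[0,2e_1,e_2,\dots,e_n]$ are orthogonal to $e_1,\dots,e_n$ and $(1,2,\dots,2)$. The vector $x=(1-n,1,\dots,1)$ is orthogonal to $u$, but to none of these $n+1$ vectors. For small $\varepsilon>0$ put
$$\Delta(M)=h(M,x+\varepsilon u)+h(M,x-\varepsilon u)-2h(M,x).$$
By (4.2), $h(\Pi_oK,\cdot)$ is linear near $x$, so $\Delta(\Pi_oK)=0$. Also $\Delta(\Pi K)>0$: each term of (4.2) contributes a nonnegative amount, and the facet orthogonal to $u$ contributes a positive amount. Convexity of $h(\Phi K,\cdot)$ and (4.1) now give
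$$0\le\Delta(\Phi K)=c_1\Delta(\Pi K).$$
Hence $c_1\ge0$. ∎

**Remark.** The extra vertex $2e_1$ matters. The sign argument in the arXiv version of [8] tests on $S=[e_1,\dots,e_n]$. For that body the right side of (4.1) is
$$\frac1{(n-1)!}\Big(\big(c_1+\tfrac{c_2}2\big)\Big|\sum_i x_i\Big|+\tfrac{c_2}2\sum_i|x_i|\Big).$$
This is a support function whenever $c_2\ge0$ and $2c_1+c_2\ge0$, so $S$ alone does not force $c_1\ge0$.

## 5. Consequences

**Corollary 1** (Ludwig [4], Haberl [1]). *Every continuous $\mathrm{SL}(n)$ contravariant Minkowski valuation $\Psi$ on the convex bodies containing the origin equals $c\,\Pi$ for some $c\ge0$.*

*Proof.* By the set identities proved in (A), the map $K\mapsto\Psi[0,K]$ satisfies condition (2). So it equals $c_1\Pi+c_2\Pi_o$ with $c_1,c_2\geq 0$. For $0\in K$ this reads $\Psi K=(c_1+c_2)\Pi K$. ∎

The isoperimetric application in [8] also follows directly. Write $M^*$ for the polar body of $M$ and $B$ for the unit ball. Petty's projection inequality [6] states that
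$$V(K)^{n-1}V((\Pi K)^*)\le V(B)^{n-1}V((\Pi B)^*)$$
for every $K\in\mathcal K^n$ with interior points, with equality exactly for ellipsoids.

**Corollary 2** ([8, Theorems 3 and 8]). *Let $\Phi$ satisfy condition (2) and not be identically $\{0\}$. If $K\in\mathcal K^n$ has interior points, then*
$$V(K)^{n-1}V((\Phi K)^*)\le V(B)^{n-1}V((\Phi B)^*).$$
*If $\Phi$ is a multiple of $\Pi$, equality holds exactly for ellipsoids. Otherwise it holds exactly for ellipsoids containing the origin.*

*Proof.* Normalize so that $c_1+c_2=1$. Then $\Phi B=\Pi B$. Since $\Pi_oK\supseteq\Pi K$, we have $\Phi K\supseteq\Pi K$. Hence $V((\Phi K)^*)\le V((\Pi K)^*)$, with equality exactly when $c_2=0$ or $\Pi_oK=\Pi K$.

The last condition is equivalent to $0\in K$. Indeed, if $0\notin K$, some line through $0$ misses $K$, and the projection of $[0,K]$ along that line has larger volume than the projection of $K$. Petty's inequality completes the proof. ∎
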